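# Which Extended Self-Similarity Laws Can a Velocity Field Obey?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, which intermittent laws of extended self-similarity (ESS) and of generalized ESS can be the structure functions of a homogeneous random field. The dependence on the separation need not be a power law, and all orders $1<p\le\infty$ are treated together. Every admissible law is realized by a continuous, isotropic, incompressible field. Ching, She, Su and Zou conjectured that ESS indicates shock-like intense structures. As a statement about velocity fields, this fails. For a given hierarchical structure, the shock-like law is the most restricted member of a one-parameter family of ESS laws, and it is sometimes impossible when other members exist. The main tool is a representation of all structure functions as moments of one random modulus of continuity.

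---

The small scales of turbulence are usually described by the structure functions $S_p(r)=\langle|\delta v_r|^p\rangle$ of the increment $\delta v_r=v(x+r)-v(x)$. Kolmogorov's 1941 theory [1] gives $S_p\sim r^{p/3}$ in the inertial range. Measurements give instead $S_p\sim r^{\zeta_p}$, with $\zeta_p$ nonlinear in $p$ [2].

Benzi *et al.* found that the relation $S_p\sim S_3^{\eta_p}$ persists where $S_3$ is no longer a power of $r$ [3]. This is extended self-similarity (ESS). Its generalized form (GESS) [4] can be written as

$$S_p(r)\sim g(r)^p\,w(r)^{f(p)},\qquad f(3)=1,\qquad f(p)/p\to0 . \tag{1}$$

Here $g$ is the largest increment $S^{(\infty)}=\lim_{p\to\infty} S_p^{1/p}$, and $w=S_3/g^3$.

Ching, She, Su and Zou [5] showed that the She–Leveque hierarchical structure (SLHS) [6] is the case

$$f(p)=\frac{1-\beta^p}{1-\beta^3},\qquad 0<\beta<1. \tag{2}$$

Their main result is that Eq. (1) implies ESS if $g$ is independent of $r$, as it is for shocks. They conjectured that, conversely, ESS indicates shock-like intense structures. On the level of algebra, it suffices for ESS that $g$ be a power of $S_3$, as noted in Refs. [4,7]. Algebra cannot decide which of these laws belong to a velocity field, because increments at different separations are not independent objects.

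Earlier work on realizability concerns either particular cascades [4,8,9] or the limiting exponents as $r\to0$. Such exponents can be prescribed for functions [10–12]. Hamzehloo [13] recently characterized those compatible with the four-fifths law, for increments specified separately at each scale. The dependence on $r$ at a single order is a classical problem of approximation theory [14]. ESS requires all orders and all scales at once.

In this Letter we solve that problem up to constant factors. We first describe the structure functions of all homogeneous fields (Theorem 1). We then give necessary and sufficient conditions for a GESS law to be realized (Theorem 2), which is our main result. It yields a classification of ESS laws and of the laws that allow shocks. Finally, we show that outside GESS the elementary inequalities are sufficient up to one logarithm, which cannot be removed (Theorem 3).

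We begin with conventions. Separations lie in $0<r\le1$. A homogeneous signal $v(x)$ is one generated by a measurable, measure-preserving flow, and we assume that its moments are finite. Write $\|X\|_p=\langle|X|^p\rangle^{1/p}$ and

$$\omega_p(r)=\sup_{s\le r}\|\delta v_s\|_p .$$

When the structure functions increase with $r$, $\omega_p=S_p^{1/p}$ and $\omega_\infty=S^{(\infty)}$. The function $\omega_p$ is nondecreasing and subadditive. For finite $p$ it vanishes as $r\to0$, by the continuity of translations in $L^p$.

The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds whose constants are independent of $r$ and, for each fixed $p_1>1$, of $p\in[p_1,\infty]$. A field *obeys the law* $N_p(r)$ if $\omega_p\asymp N_p$. This is the meaning we give to "$\sim$". The letters $c$ and $C$ denote positive constants.

A *modulus* is a function $\phi\ge0$ such that $\phi(r)$ is nondecreasing, $\phi(r)/r$ is nonincreasing and $\phi(0+)=0$. It is continuous. We need a standard discretization, which goes back to Oskolkov [15].

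**Lemma 1.** *For a nonzero modulus $\phi$ there is a finite or infinite sequence $1=\ell_0>\ell_1>\cdots$ with the following properties. For each $r$, the largest of the numbers*

$$t_k(r)=\phi(\ell_k)\min(1,r/\ell_k)$$

*is at least $\phi(r)/2$. If the $\ell_k$ are counted away from $r$ in either direction, starting from $n=0$, the $n$th has $t_k(r)\le2^{-n}\phi(r)$.*

*Proof.* Let $\ell_{k+1}$ be the largest $s<\ell_k$ satisfying both $\phi(s)\le\phi(\ell_k)/2$ and $\phi(s)/s\ge2\phi(\ell_k)/\ell_k$. Stop if there is none. These two inequalities give the geometric decay, and also $\ell_{k+1}\le\ell_k/4$.

One of them is an equality at $s=\ell_{k+1}$. If it is the first, $t_{k+1}\ge\phi/2$ on $[\ell_{k+1},\ell_k]$. If it is the second, $t_k\ge\phi/2$ there. If the sequence stops at $\ell_k$, the second inequality fails for all $s<\ell_k$, because the first holds for small $s$. Then $t_k\ge\phi/2$ on $(0,\ell_k]$. ∎

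**Theorem 1.** *(a) For every homogeneous signal there is a random modulus $\Gamma$ such that*

$$\tfrac15\,\omega_p(r)\le\|\Gamma(r)\|_p\le\frac{3p}{p-1}\,\omega_p(r),\qquad 1<p\le\infty. \tag{3}$$

*(b) For every random modulus $\Gamma$ there is a homogeneous, isotropic, divergence-free field on $\mathbb R^3$ whose longitudinal structure functions satisfy*

$$c\,C^{-p}\langle\Gamma(r)^p\rangle\le S_p(r)\le C^p\langle\Gamma(r)^p\rangle,\qquad p>0, \tag{4}$$

*with absolute constants. The field has continuous realizations and is bounded if $\Gamma$ is. It can be chosen to have a finite range of dependence, or alternatively to be a steady weak solution of the Euler equations.*

*Proof of (a).* We use a maximal function of Calderón–Scott type [16]:

$$m(s)=\frac1s\int_0^s|v(y)-v(0)|\,dy,\qquad \Gamma(r)=\sup_{s>0}\,m(s)\min(1,r/s).$$

Then $\Gamma$ has both monotonicity properties of a modulus.

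Fix $r$ and split $v=a+b$, where $a(x)=r^{-1}\int_0^r v(x+y)\,dy$. Then $\|b\|_p\le\omega_p(r)$ and $\|a'\|_p\le\omega_p(r)/r$. Put $Mh=\sup_{s>0} s^{-1}\int_0^s|h|$. Since $m(s)\le|b(0)|+Mb+\frac s2Ma'$, we have

$$\Gamma(r)\le|b(0)|+Mb+\tfrac r2\,Ma'.$$

Wiener's dominated ergodic theorem [17] states that $\|Mh\|_p\le\frac p{p-1}\|h\|_p$ for homogeneous $h$. This gives the upper bound in Eq. (3), and hence $\Gamma(0+)=0$ almost surely.

For the lower bound, average the inequality $|v(s)-v(0)|\le|v(y)-v(0)|+|v(y)-v(s)|$ over $s<y<2s$. By homogeneity,

$$\|\delta v_s\|_p\le2\|m(2s)\|_p+\|m(s)\|_p\le5\|\Gamma(s)\|_p .$$

*Proof of (b).* Given $\Gamma$, take the scales of Lemma 1 and independent uniform phases $\varphi_k$. Define

$$V(y)=\sum_k\Gamma(\ell_k)\cos(y/\ell_k+\varphi_k),$$

with $V=0$ if $\Gamma=0$. The series converges uniformly. Lemma 1 gives $|V|\le2\Gamma(1)$, and $|V(y+s)-V(y)|\le8\Gamma(r)$ for $|s|\le r$.

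Let $(e,e')$ be an independent, uniformly distributed orthonormal pair, and put $u(x)=e'V(x\cdot e)$. This shear flow is homogeneous and isotropic as an ensemble. It is divergence-free and solves the steady Euler equations with constant pressure.

Consider its longitudinal increment in a direction $n$. The modes are independent and centered, given $\Gamma$, $e$ and $e'$. By Jensen's inequality, the mean absolute increment is therefore at least that of any one mode. For mode $k$, the average over the phase and the orientation equals

$$\frac4\pi\,\Gamma(\ell_k)\Big\langle|e'\cdot n|\,\Big|\sin\frac{r\,e\cdot n}{2\ell_k}\Big|\Big\rangle\ \ge\ c\,\Gamma(\ell_k)\min(1,r/\ell_k),$$

because $e\cdot n$ is uniform on $[-1,1]$. Thus, given $\Gamma$, the mean of $|\delta v_r|$ is at least $c\Gamma(r)$, while $|\delta v_r|\le8\Gamma(r)$ always. It follows that $|\delta v_r|\ge c\Gamma(r)/2$ with conditional probability at least $c/16$. This proves Eq. (4) for the shear flow.

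To obtain a finite range of dependence, take a smooth radial cutoff $\chi$ equal to 1 for $|x|\le2$ and to 0 for $|x|\ge3$. Set

$$\psi(x)=\chi(x)\int_0^{x\cdot e}V(y)\,dy,\qquad u_0=e'\,\partial_e\psi-e\,\partial_{e'}\psi .$$

The cell $u_0$ is divergence-free and equals $u$ for $|x|\le2$. Its increments over distance $r$ are at most $C\Gamma(r)+Cr\Gamma(1)\le2C\Gamma(r)$.

From a Poisson process of unit intensity, retain the points that have no other point within distance 7. Center an independent cell at each retained point. Two points at distance $r\le1$ meet at most one cell, which gives the upper bound in Eq. (4). With a fixed positive probability both lie within distance 2 of a center, which gives the lower bound. ∎

Theorem 1 may be read as a finite-scale form of the multifractal model [2]. Up to constants, the structure functions of any signal are generated by a random local exponent $d\ln\Gamma/d\ln r$ that may vary with $r$ and stays in $[0,1]$. Isotropy and incompressibility add no restriction.

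To construct $\Gamma$ from a law, we need a random amplitude with prescribed moments. The next lemma is a probabilistic version of the approximation of log-convex weights by Abakumov and Doubtsov [18].

**Lemma 2.** *Let $\Psi\ge0$ be concave on $(p_*,\infty)$, where $p_*\ge0$, and let $\Psi(p)/p$ be nonincreasing. There is a random variable $0\le X\le1$ with*

$$e^{-1}e^{-\Psi(p)}\le\langle X^p\rangle\le7e^{-\Psi(p)}\qquad\text{for all }p>p_*.$$

*Proof.* Let $L_q(p)=c_q+h_qp$ be the right tangent of $\Psi$ at $q$. The hypotheses give $c_q\ge0$ and $h_q\ge0$. Put $G(q,p)=L_q(p)-\Psi(p)\ge0$. Because $h_q$ is nonincreasing in $q$,

$$G(q,p)\ge G(q,q')+G(q',p)\quad\text{if }q'\text{ lies between }q\text{ and }p. \tag{5}$$

Each set $J_q=\{p:G(q,p)<1\}$ is an open interval containing $q$. Take a minimal finite cover of a compact interval $I$ by such sets. Ordering its members and taking them alternately splits it into two families of disjoint intervals.

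Within either family, $G(q,q')\ge1$ for $q\ne q'$. By Eq. (5), the $n$th order $q$ of that family on either side of any $p$ has $G(q,p)\ge n$, counting from $n=0$. Summing over the whole cover gives $\sum_qe^{-G(q,p)}\le4/(1-e^{-1})<7$.

With $U$ uniform on $(0,1)$, define

$$X_I=\max_q\,e^{-h_q}\,\mathbf 1\{U\le e^{-c_q}\}.$$

Then $\max_qe^{-L_q(p)}\le\langle X_I^p\rangle\le\sum_qe^{-L_q(p)}$. So the upper bound holds for all $p$, and the lower bound holds for $p\in I$. Take a subsequential limit in distribution as $I$ exhausts $(p_*,\infty)$. ∎

We now turn to GESS. Write Eq. (1) as

$$N_p(r)=g(r)\,w(r)^{\theta_p},\qquad \theta_p=f(p)/p,\qquad\theta_\infty=0, \tag{6}$$

where $g$ and $w$ are positive. We call the law *intermittent* if $\theta_p$ decreases strictly to zero on $(1,\infty)$ and $\inf w=0$. Every $f$ proposed in Ref. [5] has the first property. If $w\asymp1$, the law reduces to $N_p\asymp g$, with no intermittency.

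**Theorem 2.** *An intermittent law (6) is obeyed by some homogeneous signal if and only if the following hold:*

*(i) $f$ is concave;*

*(ii) $w$ is bounded and $N_3(0+)=0$;*

*(iii) for each $1<p\le\infty$ there is a constant $K_p$ such that*

$$K_p^{-1}\le\frac{N_p(r)}{N_p(s)}\le K_p\,\frac rs\qquad(s\le r).$$

*In that case it is obeyed by bounded fields of both kinds in Theorem 1(b), with $S_p^{1/p}\asymp N_p$ at every separation.*

*Proof.* We first prove necessity. Monotonicity and subadditivity of $\omega_p$ give (iii). The relations $\omega_3\le\omega_\infty$ and $\omega_3(0+)=0$ give (ii). For $q=(1-t)p+tp'$, Hölder's inequality shows that $w^{f(q)-(1-t)f(p)-tf(p')}$ is bounded. Since $\inf w=0$, the exponent is nonnegative, which is (i).

For sufficiency we may divide $w$ by a constant and assume $w\le1$. Being concave and positive, $f$ is nondecreasing. The function $\phi(r)=\sup_{s\le 1}N_3(s)\min(1,r/s)$ is a modulus with $N_3\le\phi\le K_3N_3$. Let $\ell_k$ be its scales from Lemma 1.

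The key step is that these scales, chosen for order 3, serve every order. Fix $1<p_0<p_1<3$, and put $K=\max(K_{p_0},K_\infty)$ and $\Theta=\theta_{p_0}$. For given $r$, define $H_k(p)$ by

$$N_p(\ell_k)\min(1,r/\ell_k)=K\,N_p(r)\,e^{-H_k(p)}. \tag{7}$$

By Eq. (6), $H_k(p)$ is an affine function of $\theta_p$. By (iii), it is nonnegative at the endpoints $\theta=0$ and $\theta=\Theta$. If $\bar H_k$ is the larger endpoint value, then

$$\min\Big(\frac{\theta_p}\Theta,\ 1-\frac{\theta_p}\Theta\Big)\bar H_k\le H_k(p)\le\bar H_k\qquad(p\ge p_0).$$

For $p\ge p_1$ we have $p\theta_p\ge f(p_1)>0$ and $\theta_p\le\theta_{p_1}<\Theta$. Hence there is a constant $\kappa$, depending only on $f$, $p_0$ and $p_1$, such that

$$H_k(p)\le\kappa H_k(3),\qquad p\,H_k(p)\ge H_k(3)/\kappa\qquad(p_1\le p<\infty). \tag{8}$$

By Lemma 1, some $k$ has $H_k(3)\le C$, and the $n$th scale on either side of $r$ has $H_k(3)\ge n\ln2-C$. Equation (8) then gives $\max_ke^{-pH_k(p)}\ge C^{-p}$ and $\sum_ke^{-pH_k(p)}\le C$. In terms of $T_k=N_p(\ell_k)^p\min(1,r/\ell_k)^p$, this reads

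$$C^{-p}N_p(r)^p\le\max_kT_k\le\sum_kT_k\le C^pN_p(r)^p. \tag{9}$$

Now apply Lemma 2 with $\Psi(p)=f(p)\ln[1/w(\ell_k)]$ to obtain independent variables $X_k$. Define

$$\Gamma(r)=\sup_k\,g(\ell_k)\,X_k\min(1,r/\ell_k).$$

This is bounded by $K_\infty g(1)$ and has both monotonicity properties of a modulus. The $p$th moment of its $k$th term lies between $T_k/e$ and $7T_k$. Therefore

$$e^{-1}\max_kT_k\le\langle\Gamma(r)^p\rangle\le7\sum_kT_k .$$

By Eq. (9), $\|\Gamma(r)\|_p\asymp N_p(r)$ uniformly for $p\ge p_1$, and so also for $p=\infty$. Condition (ii) gives $\Gamma(0+)=0$ almost surely. Theorem 1(b) completes the proof. ∎

The sufficiency proof gives two extensions. First, it does not use $\inf w=0$, and its constants depend only on $f$, $p_1$, the $K_p$ and the bound on $w$. A law on a finite range $r_d\le r\le1$ can thus be continued by $N_p\propto r$ below $r_d$ and realized with constants independent of $r_d$. Second, if the hypotheses hold for all $p>p_*$ with $0\le p_*<1$, the same proof realizes the law at all those orders.

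The two scale functions in GESS are therefore nearly unrelated. Take any nonzero moduli $\phi_1\le\phi_\infty$, where $\phi_\infty$ may also be a constant. The choice $g=\phi_\infty$, $w=(\phi_1/\phi_\infty)^{1/f(1+)}$ satisfies (ii) and (iii), because each $N_p$ is a weighted geometric mean of $\phi_1$ and $\phi_\infty$. In particular, GESS without ESS occurs in isotropic fields.

We next specialize to ESS. Let $F=N_3^3$ be the law of $S_3$. Let $\xi$ be the infimum of the exponents $a$ for which $F(r)/F(s)\le C_a(r/s)^a$ holds for all $s\le r$. Thus $\xi$ is the steepest logarithmic slope that $F$ sustains over arbitrarily long ranges.

**Corollary.** *(a) A field obeying an intermittent law (6) satisfies ESS at one order $q\ne3$ if and only if $g\asymp F^\gamma$ for some $0\le\gamma<1/3$. It then obeys ESS at all orders:*

$$N_p\asymp F^{\eta_p/p},\qquad \eta_p=\gamma p+(1-3\gamma)f(p). \tag{10}$$

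*(b) Let $f$ be concave with $f(3)=1$ and with $f(p)/p$ strictly decreasing to zero. Let $F>0$ be nondecreasing with $F(0+)=0$, and let $0\le\gamma<1/3$. The law (10) is obeyed by some field if and only if*

$$\xi\,\big[\gamma+(1-3\gamma)f(1+)\big]\le1. \tag{11}$$

*Proof.* Part (a) is the algebraic criterion of Refs. [4,7]. Since $w=F/g^3$, the relation $N_q^q\asymp F^\eta$ means $g^{q-3f(q)}\asymp F^{\eta-f(q)}$, and $q\ne3f(q)$. So $g\asymp F^\gamma$ and $w\asymp F^{1-3\gamma}$, which is Eq. (10). The bounds on $\gamma$ follow because $g$, $w$ and $F$ are bounded, while $F(0+)=0$ and $\inf w=0$.

In part (b), only the upper bound in (iii) can fail. As $p\downarrow1$, $\eta_p/p$ increases strictly to the bracket in Eq. (11). Hence (iii) holds for all $p>1$ exactly when Eq. (11) does. ∎

The case studied in Ref. [5] is $\gamma=0$. Since $f(1+)>1/3$, the bracket in Eq. (11) *decreases* with $\gamma$, toward $1/3$. There are two consequences.

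- Whenever an $r$-independent $S^{(\infty)}$ is compatible with ESS for given $f$ and $S_3$, so is $S^{(\infty)}\asymp S_3^\gamma$ for every $0<\gamma<1/3$.
- If $1/f(1+)<\xi<3$, ESS with the hierarchy $f$ is possible, but *only* if $S^{(\infty)}$ depends on $r$.

For a concrete counterexample to the conjecture, take the original She–Leveque values $\beta^3=2/3$ and $\gamma=1/9$. Then $\eta_p/p\le\frac19+\frac23\ln\frac32<0.382$ for all $p>0$. For every nondecreasing $F$ with $F(0+)=0$ and $\xi\le2.6$, power law or not, there is an isotropic incompressible field that obeys SLHS and ESS at all orders $p>0$. It has $S_3\asymp F$ and $S^{(\infty)}\asymp F^{1/9}\to0$.

One can also ask about actual discontinuities. We say that a signal *has jumps* if, with positive probability, it has unequal one-sided limits at some point.

**Proposition.** *Every law admitted by Theorem 2 is obeyed by a continuous field. It is obeyed by a field with jumps if and only if $N_p(r)\gtrsim r^{1/p}$.*

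*Proof.* The first assertion is part of Theorem 2. Suppose that $v$ has jumps. Then there are $a,\epsilon>0$ such that, with positive probability, some $x_0\in[0,1]$ has $|v(x_0+y)-v(x_0-y')|\ge a$ for all $0<y,y'<\epsilon$. On this event, $\int_{-1}^1|\delta v_r|^p\,dx\ge a^pr$ for $r<\epsilon$. Hence $\omega_p\gtrsim r^{1/p}$.

Conversely, in the cell construction replace $V$ by $\operatorname{sgn}\sin(y+\varphi)$ in each cell independently with probability $1/2$. These cells contain vortex sheets, across which the longitudinal velocity jumps. Their increments are $O(r)$ unless the two points straddle a sheet, which has probability at most $r$. So they add at most $C^pr$ to $S_p$, and the other cells retain the lower bound. ∎

Thus no such law forces shocks. Moreover, SLHS and ESS with $S_3\asymp r$ exclude them, even when $\gamma=0$, because $\eta_4>1$.

Two of our assumptions deserve comment. The first is the uniformity of the constants as $p\to\infty$. Without it, the implication of Ref. [5] itself fails. Start from a law with GESS but without ESS, and replace its $\Gamma(r)$ by

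$$\max\{\Gamma(r),\ \min(1,2^Jr)\},$$

where $J$ takes the value $j\ge0$ with probability proportional to $2^{-j^2}$. This adds at most $C_pr^p$ to each moment, so every finite order keeps its law up to a constant. Yet now $S^{(\infty)}\asymp1$.

The second is the strict decrease of $\theta_p$. Its role appears when we consider arbitrary laws.

**Theorem 3.** *(a) Let $N_p>0$ be a modulus for each $1<p<\infty$. Suppose that $N_p$ is nondecreasing in $p$ with a finite limit, and that $p\ln N_p$ is convex in $p$. Then there is a field as in Theorem 1(b) with*

$$N_p(r)\lesssim S_p(r)^{1/p}\lesssim N_p(r)\,[\ln(e/r)]^{1/p}.$$

*(b) The logarithm cannot be improved. Let $p_0>1$, $0\le h<1$ and $\zeta_p=\min\{p,\ p_0+h(p-p_0)\}$. If a homogeneous signal has $\omega_\infty\le Cr^h$, and $\omega_q^q\ge cr^{\zeta_q}$ for one $q>p_0$, then*

$$\omega_{p_0}(r)^{p_0}\ge c'\,r^{p_0}\ln(1/r).$$

*Proof.* For (a) we use a Legendre construction, as Ref. [13] does for increments at separate scales. With $U$ uniform on $(0,1)$, put $\Gamma(r)=\inf_pN_p(r)\,U^{-1/p}$. This is a modulus.

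Fix $r$ and $p$. Convexity gives a supporting line $p'\ln N_{p'}\ge p'\ln b-d$, with equality at $p'=p$. Monotonicity in $p$ gives $d\ge0$. Then $\Gamma(r)\ge b$ whenever $U\le e^{-d}$, so $\langle\Gamma^p\rangle\ge e^{-d}b^p=N_p^p$. In the other direction,

$$\langle\Gamma^p\rangle\le\int_0^1\min(N_\infty^p,\ N_p^p/u)\,du=N_p^p\Big[1+p\ln\frac{N_\infty}{N_p}\Big].$$

Finally, $N_\infty(r)/N_p(r)\le N_\infty(1)/[rN_p(1)]$. Theorem 1(b) now gives (a).

Part (b) is a stationary form of a Gagliardo–Nirenberg inequality [19], and we prove it by Hedberg's splitting [20]. Take $\Gamma$ from Theorem 1(a) and put $Y=\Gamma(r)/r$. Almost surely, $\Gamma(s)\le\min(Ks^h,sY)$ for $r\le s\le1$, where $K$ is a constant. Therefore

$$c\ln\frac1r\le\int_r^1\frac{\langle\Gamma(s)^q\rangle}{s^{\zeta_q}}\frac{ds}s\le\Big\langle\int_0^\infty\frac{\min(Ks^h,sY)^q}{s^{\zeta_q}}\frac{ds}s\Big\rangle=C\,\langle Y^{p_0}\rangle .$$

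The last integral is evaluated by splitting at $s=(K/Y)^{1/(1-h)}$, using $q-\zeta_q=(1-h)(q-p_0)$ and $\zeta_q-hq=(1-h)p_0$. Equation (3) gives the claim. ∎

The law $N_p=r^{\zeta_p/p}$ in part (b) meets the hypotheses of part (a). It also has the form (6) and satisfies (i)–(iii), with $\theta_p$ constant for $p\le p_0$. No field obeys it, so the strict decrease of $\theta_p$ cannot be dropped from Theorem 2. For $p_0=3/2$ and $h=1/3$, the logarithm is the one computed for Burgers preshocks in Ref. [13]. Part (b) shows that it is present in every signal with these bounds.

These results bear on the pipe-flow analysis of Ref. [5], which reports $\beta=0.93$ on the centerline. For that value $1/f(1)\approx2.8$, and every $\gamma$ in $[0,1/3)$ is compatible with any sustained slope of $S_3$ up to this bound. The presence of ESS there is therefore no evidence for $\gamma=0$. The reported agreement between $\eta_p$ and $f(p)$ is a separate observation, which does measure $\gamma$ through Eq. (10). By the Proposition, even $\gamma=0$ does not imply discontinuities.

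In summary, we have replaced a sufficient condition for ESS and a conjectured converse by a classification of the intermittent GESS and ESS laws that velocity fields can obey. ESS says that the largest increment is a power of $S_3$. Every power allowed by Eq. (11) occurs, and an $r$-independent maximum is the most restrictive case. The results are kinematic and hold up to constant factors. We have not constructed exact proportionalities or imposed the four-fifths law, and we do not determine which value of $\gamma$ the Navier–Stokes dynamics selects.

---

[1] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **30**, 301 (1941).

[2] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).

[3] R. Benzi *et al.*, Phys. Rev. E **48**, R29 (1993).

[4] R. Benzi, L. Biferale, S. Ciliberto, M. V. Struglia and R. Tripiccione, Physica D **96**, 162 (1996).

[5] E. S. C. Ching, Z.-S. She, W. Su and Z. Zou, Phys. Rev. E **65**, 066303 (2002); arXiv:nlin/0112018.

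[6] Z.-S. She and E. Leveque, Phys. Rev. Lett. **72**, 336 (1994).

[7] B. Dubrulle, *Anomalous scaling and generic structure function in turbulence* (1996), arXiv:1106.1225.

[8] R. Benzi *et al.*, Physica D **65**, 352 (1993).

[9] E. Bacry and J.-F. Muzy, Commun. Math. Phys. **236**, 449 (2003).

[10] S. Jaffard, J. Math. Pures Appl. **79**, 525 (2000).

[11] J. Barral and S. Seuret, arXiv:2007.00971.

[12] J. Fageot and J. P. Ward, arXiv:2009.12491.

[13] A. Hamzehloo, arXiv:2612.26698.

[14] S. Tikhonov, *On moduli of smoothness of fractional order*, Real Anal. Exchange **30**, 507 (2004/05), and references therein.

[15] K. I. Oskolkov, Mat. Sb. **103**, 563 (1977); Yu. A. Brudnyi and N. Ya. Krugljak, *Interpolation Functors and Interpolation Spaces* (North-Holland, 1991).

[16] A. P. Calderón and R. Scott, Studia Math. **62**, 75 (1978); R. A. DeVore and R. C. Sharpley, Mem. Amer. Math. Soc. **47**, no. 293 (1984).

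[17] N. Wiener, Duke Math. J. **5**, 1 (1939); U. Krengel, *Ergodic Theorems* (de Gruyter, 1985).

[18] E. Abakumov and E. Doubtsov, arXiv:1301.6216.

[19] H. Brezis and P. Mironescu, Ann. Inst. H. Poincaré C **35**, 1355 (2018).

[20] L. I. Hedberg, Proc. Amer. Math. Soc. **36**, 505 (1972).
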